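\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\title[]{Free Boundary Minimal Hypersurfaces in the Unit Ball With an Isoparametric Boundary Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the embedded free boundary minimal hypersurfaces in the unit ball which have a boundary component with constant principal curvatures. This covers every example invariant under a group of cohomogeneity two. For the group $O(m)\times O(n)$, $m,n\geq 2$, there is always exactly one example diffeomorphic to $S^{m-1}\times S^{n-1}\times[0,1]$. The only others are two infinite sequences when $m+n\leq 7$, and a single copy of $B^2\times S^5$ in $B^8$.

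We also prove that the $k$th example diffeomorphic to $B^m\times S^{n-1}$ has Morse index $m+n+k$ and nullity $mn$.
\end{abstract}
\maketitle

\section{Introduction}

Free boundary minimal surfaces in $B^3$ are by now well understood in several respects. The disks are flat \cite{Nitsche}, the embedded annuli are critical catenoids \cite{PZ}, every compact orientable surface with boundary occurs \cite{KKMS}, and the embedded surfaces of a given topological type form a compact space \cite{FL}. Much less is known about hypersurfaces in $B^N$ for $N\geq 4$.

Freidin, Gulian and McGrath \cite[Theorem 1]{FGM} used the equivariant method of Hsiang and Lawson \cite{HL} to construct $O(m)\times O(n)$-invariant examples in $B^{m+n}$. For $m+n<8$ they found an infinite sequence of copies of $B^m\times S^{n-1}$ converging to a cone, and for $m+n\geq 8$ they found a copy of $S^{m-1}\times S^{n-1}\times[0,1]$. Siffert and Wuzyk \cite{SW}, building on work of Q.-M. Wang \cite{Wang}, replaced the orbits by the leaves of an isoparametric family. They obtained the sequences, which they credit to Wang, when the associated cone is unstable, and the product example when it is area-minimizing. The constructions in \cite{FGM} and \cite{SW} leave open how many examples there are, and whether the two types can occur together. We answer these questions, assuming only that one boundary component is a leaf.

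Let $\F$ be an isoparametric family in $S^{N-1}$ with $g$ distinct principal curvatures and multiplicities $m_1,m_2$; Section \ref{notation} recalls the definitions. Write $M$ for its minimal leaf, $\C$ for the cone over $M$, and $E_1,E_2$ for the closed normal disk bundles of its focal submanifolds. Free boundary minimal hypersurfaces are understood to be compact, connected and embedded. Our main result is:

\begin{theorem}\label{thm:main}
Suppose $g\geq 2$ and $m_1\leq m_2$. The following is a complete list of the free boundary minimal hypersurfaces in $B^N$ having a leaf of $\F$ as a boundary component.
\begin{enumerate}
\item For every $\F$, exactly one hypersurface $\A$ diffeomorphic to $M\times[0,1]$.
\item If $N<4g$, two sequences $\{\Sigma_{i,k}\}_{k\geq 1}$, $i=1,2$, with $\Sigma_{i,k}$ diffeomorphic to $E_i$. Along each sequence the areas increase strictly, and the hypersurfaces converge to $\C\cap B^N$, smoothly away from the origin.
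\item If $(g,m_1,m_2)$ is $(2,1,5)$ or $(4,1,6)$, exactly one hypersurface $\Sigma_{1,1}$ diffeomorphic to $E_1$.
\end{enumerate}
\end{theorem}

The case $g=1$ leads to the flat ball and the critical catenoid; see \cite[Theorem 2]{FGM} and \cite{Santos}. If a connected compact group acts linearly on $\R^N$ with cohomogeneity two, then each boundary component of an invariant hypersurface is a principal orbit in the sphere, hence isoparametric. Thus Theorem \ref{thm:main} covers all such groups. Taking $g=2$ gives the sharp form of \cite[Theorem 1]{FGM}.

\begin{corollary}\label{cor}
Let $2\leq m\leq n$. There is exactly one $O(m)\times O(n)$-invariant free boundary minimal hypersurface in $B^{m+n}$ diffeomorphic to $S^{m-1}\times S^{n-1}\times[0,1]$. The remaining invariant ones are:
\begin{enumerate}
\item if $m+n\leq 7$, one sequence diffeomorphic to $B^m\times S^{n-1}$ and one diffeomorphic to $S^{m-1}\times B^n$;
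\item if $(m,n)=(2,6)$, a single hypersurface diffeomorphic to $B^2\times S^5$;
\item in all other cases, none.
\end{enumerate}
\end{corollary}

The main new assertion is that the list is complete, which includes the uniqueness of $\A$. The existence of $\A$ for $N<4g$ and for $(4,1,6)$ is also not in \cite{FGM,SW}; for instance, it gives a copy of $T^2\times[0,1]$ in $B^4$. Part (3) of Theorem \ref{thm:main} follows quickly from the known fact that these two stable cones fail to minimize area. It is absent from both papers, and it is an exception to the remark in Section 3 of \cite{FGM} that there are no examples of type $B^m\times S^{n-1}$ when $m+n\geq 8$.

For $g=2$ we also determine the index of all the examples with connected boundary.

\begin{theorem}\label{thm:index}
Let $m,n\geq 2$, in either order, and let $\Sigma_k$ be the $k$th hypersurface of type $B^m\times S^{n-1}$ in Corollary \ref{cor}, ordered by area. Then $\Sigma_k$ has Morse index $m+n+k$ and nullity $mn$. Its null space is generated by rotations.
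\end{theorem}

In particular, for $4\leq N\leq 7$ every integer $\geq N+1$ is the index of a hypersurface of one fixed topological type in $B^N$, and $N+1$ is also attained in $B^8$. The value $N+1$ corresponds to the index $4$ of the critical catenoid in $B^3$ \cite{Devyver,SZ,Tran}. For the index of the higher-dimensional catenoids, see \cite{SSTZ}.

Sections \ref{notation} and \ref{invariant} set up the equation for profile curves and collect its basic properties, which go back to \cite{Alencar,FK,Wang}. Section \ref{branches} contains the two comparison arguments behind the classification. The harder one shows that an embedded profile curve with two ends cannot oscillate. Theorems \ref{thm:main} and \ref{thm:index} are proved in Sections \ref{proof1} and \ref{proof2}.

\section{Notation and Conventions}\label{notation}

\begin{definition}
Let $B^N\subset\R^N$ be the closed unit ball. A \emph{free boundary minimal hypersurface} is a compact, connected, smoothly embedded minimal hypersurface $\Sigma\subset B^N$ with $\Sigma\cap S^{N-1}=\partial\Sigma$ which meets $S^{N-1}$ orthogonally.
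\end{definition}

We use the following facts, due to M\"unzner \cite{Munzner}; see also \cite[Section 2]{SW}. A closed connected hypersurface of $S^{N-1}$ with $g$ distinct constant principal curvatures is a \emph{leaf} of a family $\F=\{M_\varphi:0<\varphi<\pi/g\}$ of such hypersurfaces. The leaves fill the complement of two \emph{focal submanifolds} $V_1,V_2$, of codimensions $m_1+1$ and $m_2+1$, where
\[
N-2=\tfrac g2(m_1+m_2).
\]
The leaf $M_\varphi$ is the tube of radius $\varphi$ about $V_1$, and of radius $\pi/g-\varphi$ about $V_2$. Its volume is $c_0v(\varphi)$ for a constant $c_0$, and its mean curvature is $h(\varphi)$, where
\[
v=\sin^{m_1}\tfrac{g\varphi}{2}\,\cos^{m_2}\tfrac{g\varphi}{2},\qquad
h=\frac{d\log v}{d\varphi}=\frac g2\left(m_1\cot\tfrac{g\varphi}2-m_2\tan\tfrac{g\varphi}2\right).
\]
The function
\[
K=-\frac{dh}{d\varphi}=\frac{g^2}{4}\left(m_1\csc^2\tfrac{g\varphi}2+m_2\sec^2\tfrac{g\varphi}2\right)
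\]
is positive and convex. Hence $h$ has a single zero $\varphi_*$, and $M=M_{\varphi_*}$. We put
\begin{equation}\label{constants}
\mu=N-1,\qquad K_*=K(\varphi_*)=g(N-2),\qquad
\kappa=\frac{K_*}{\min K}=\frac{2(m_1+m_2)}{(\sqrt{m_1}+\sqrt{m_2})^2}.
\end{equation}
Note that $1\leq\kappa<2$, and that $\kappa=1$ when $m_1=m_2$. We assume $g\geq 2$ throughout, and we quote one further result.

\medskip
\noindent\textbf{Wang's theorem} (\cite{Wang}; see also \cite[Section 2]{TZ}).
\emph{Let $m_1\leq m_2$. The cone $\C$ is area-minimizing if and only if $N\geq 4g$ and $(g,m_1,m_2)$ is neither $(2,1,5)$ nor $(4,1,6)$.}
\medskip

We call these two triples \emph{exceptional}. Both have $N=4g$.

A curve $(t(s),\varphi(s))$ in the strip $\R\times(0,\pi/g)$ \emph{sweeps out} the hypersurface $\bigcup_s e^{t(s)}M_{\varphi(s)}$. Thus $r=e^t$ is the distance to the origin, and translation in $t$ is dilation. Let $s$ be arc length for $dt^2+d\varphi^2$, and let $\alpha$ be the angle between the curve and the $t$-axis. Primes denote $d/ds$. If $k_j$ are the principal curvatures of $M_\varphi$, those of the swept hypersurface are $e^{-t}(\alpha'+\sin\alpha)$ and $e^{-t}(\sin\alpha-k_j\cos\alpha)$. It is therefore minimal exactly when
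\begin{equation}\label{ode}
t'=\cos\alpha,\qquad \varphi'=\sin\alpha,\qquad \alpha'=h(\varphi)\cos\alpha-\mu\sin\alpha .
\end{equation}

\begin{definition}
A \emph{profile curve} is a solution of \eqref{ode}. A \emph{turning point} is a point of it at which $\sin\alpha=0$.
\end{definition}

The swept hypersurface meets the sphere of radius $e^t$ orthogonally precisely at turning points. Where $|\alpha|<\pi/2$ we may use $t$ as the parameter. With dots denoting $d/dt$,
\begin{equation}\label{odet}
\dot\varphi=\tan\alpha,\qquad \dot\alpha=h(\varphi)-\mu\tan\alpha .
\end{equation}
The \emph{reflection} $(\varphi,\alpha)\mapsto(\pi/g-\varphi,-\alpha)$ exchanges $m_1$ and $m_2$. We do not assume $m_1\leq m_2$ unless we say so.

\section{$\F$-invariant Minimal Hypersurfaces}\label{invariant}

Set $\Theta=v(\varphi)\cos\alpha$. By \eqref{ode},
\begin{equation}\label{mono}
\Theta'=\mu v\sin^2\alpha,\qquad (e^{\mu t}\Theta)'=\mu e^{\mu t}v .
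\end{equation}
The first identity is a form of the monotonicity formula. The second computes areas, since an arc sweeps out area $c_0\int e^{\mu t}v\,ds$.

\begin{lemma}\label{basic}
Suppose a profile curve other than the line $\varphi\equiv\varphi_*$ has $|\alpha(s_0)|<\pi/2$. Then it is defined for all $s\geq s_0$, and the following hold there.
\begin{enumerate}
\item $|\alpha|<\pi/2$, and $\Theta$ is strictly increasing. As $s\to\infty$, $t\to\infty$ and $(\varphi,\alpha)\to(\varphi_*,0)$.
\item Turning points are simple zeros of $\alpha$. They are alternately maxima of $\varphi$, with decreasing values above $\varphi_*$, and minima, with increasing values below $\varphi_*$.
\item If $N<4g$, there are infinitely many turning points.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mono}, $(\varphi,\alpha)$ stays in the compact subset $\{\Theta\geq\Theta(s_0)\}$ of $(0,\pi/g)\times(-\pi/2,\pi/2)$. The only equilibrium there is $(\varphi_*,0)$, which our solution never reaches. So at a turning point $\varphi''=\alpha'=h(\varphi)\neq0$. It follows that $\Theta$ increases strictly, and LaSalle's invariance principle gives (1). Since $\Theta=v(\varphi)$ at turning points, (2) follows as well.

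The linearization at $(\varphi_*,0)$ has characteristic polynomial $\lambda^2+\mu\lambda+K_*$, and
\[
4K_*-\mu^2=(4g-N)(N-2)-1 .
\]
So the equilibrium is a focus when $N<4g$, which gives (3).
\end{proof}

\begin{lemma}\label{focal}
There is a profile curve $\lambda_1$, defined for $s>0$, with $(t,\varphi,\alpha)\to(0,0,\pi/2)$ as $s\to0$. Near $s=0$, $\cos\alpha$ is an odd analytic function of $\varphi$, and
\begin{equation}\label{expansion}
\cos\alpha=\frac{\mu}{m_1+1}\varphi+O(\varphi^3).
\end{equation}
Together with $V_1$, the curve sweeps out an analytic embedded minimal hypersurface. Any profile curve with $0<\alpha<\pi/2$ along which $\varphi\to0$ as $s$ decreases is a translate of part of $\lambda_1$.
\end{lemma}

\begin{proof}
Along a curve as in the last sentence, regard $w=\cos\alpha$ as a function of $\varphi$. Since $\Theta\to0$ as $\varphi\to 0$, \eqref{mono} is equivalent to
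\[
w(\varphi)=\frac{\mu}{v(\varphi)}\int_0^\varphi v\sqrt{1-w^2}\,d\varphi .
\]
Every solution satisfies $|w|\leq\mu\varphi$ for small $\varphi$, and on a short interval the right side is a contraction of $\{|w|\leq1/2\}$. So there is exactly one solution.

Now $v$ is $\varphi^{m_1}$ times an even analytic function which is nonzero at $0$. Hence the same map is a contraction on the odd holomorphic functions bounded by $1/2$ on a small disk. Thus $w$ is odd and analytic, and \eqref{expansion} holds. From $dt/d\varphi=w/\sqrt{1-w^2}$ we see that $t$ is an analytic function of $\varphi^2$. The swept hypersurface is therefore an analytic radial graph near $V_1$. It is embedded because $t$ is strictly increasing, by Lemma \ref{basic}.
\end{proof}

By reflection there is a corresponding curve $\lambda_2$ starting from $\varphi=\pi/g$.

\begin{lemma}\label{count}
Let $m_1\leq m_2$. If $N<4g$, both $\lambda_1$ and $\lambda_2$ have infinitely many turning points. In the exceptional cases, $\lambda_1$ has exactly one and $\lambda_2$ has none. In all other cases neither has any.
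\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{basic}(3).

Suppose $\lambda_i$ has a turning point. Before reaching it, $\lambda_i$ crosses $\varphi=\varphi_*$ at some $t$, with $\cos\alpha<1$. The arc up to this crossing sweeps out a radial graph with the same boundary as $\C\cap\{r\leq e^t\}$. By \eqref{mono}, its area is $\cos\alpha$ times the area of that piece of $\C$. So $\C$ is not minimizing. By Wang's theorem, this proves the last assertion.

Now let the triple be exceptional. Since $m_1=1$,
\[
K-h^2=\frac{g^2}{4}\left(1+3m_2-m_2(m_2-1)\tan^2\tfrac{g\varphi}{2}\right).
\]
This is decreasing in $\varphi$, so $K-h^2\leq K_*<\mu^2/4$ for $\varphi\geq\varphi_*$. On an arc with $\varphi>\varphi_*$ and $\alpha<0$, the function $Z=h\cot\alpha$ satisfies
\[
\dot Z=-K+Z(\mu-Z)\sec^2\alpha .
\]
Where $Z=\mu/2$, the right side equals $-K+h^2+\mu^2/4>0$. So the inequality $Z>\mu/2$ persists. It implies $|\dot\varphi|\leq2|h(\varphi)|/\mu$, so $\varphi$ never reaches $\varphi_*$, and by Lemma \ref{basic}(2) the curve never turns again.

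This applies to $\lambda_2$, on which $Z$ starts at $\mu m_2/(m_2+1)>\mu/2$ by \eqref{expansion}. It also applies to $\lambda_1$ just after its first turning point, where $Z$ starts at $+\infty$. Hence $\lambda_2$ has no turning point and $\lambda_1$ has at most one.

If $\lambda_1$ had none, the two curves would sweep out radial graphs over the two components of $S^{N-1}\setminus M$. Their dilates, together with $\C$, would foliate $\R^N\setminus\{0\}$ by minimal hypersurfaces with a continuous unit normal. That normal would calibrate $\C$, as in \cite{BDG}, contradicting Wang's theorem.
\end{proof}

\section{Profile Curves With Two Ends}\label{branches}

For $c\in(0,\pi/g)$, let $\gamma_c^\pm$ be the profile curve, for $s\geq0$, with initial data
\[
(t,\varphi,\alpha)=(0,c,\pm\pi/2).
\]
Since $\Theta'(0)>0$, Lemma \ref{basic} applies to both branches for $s>0$. The system \eqref{ode} is invariant under $(s,\alpha)\mapsto(-s,\alpha+\pi)$, so the branches join to form one smooth profile curve. Let $T^\pm(c)\in(0,\infty]$ be the value of $t$ at the first turning point of $\gamma_c^\pm$, with $T^\pm(c)=\infty$ if there is none.

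\begin{lemma}\label{unique}
There is exactly one $c$ with $T^+(c)=T^-(c)$, and the common value is finite.
\end{lemma}

\begin{proof}
Consider $\gamma_c^+$ before its first turning point. Initially $\alpha'=-\mu$, and at a zero of $\alpha'$ we would have $\alpha''=-K\sin\alpha\cos\alpha<0$. So $\alpha'<0$ on the whole arc. By Lemma \ref{basic}, the arc is a graph $\varphi=\varphi_c(\alpha)$ over $0<\alpha\leq\pi/2$, and
\begin{equation}\label{time}
T^+(c)=\int_0^{\pi/2}\frac{\cos\alpha\,d\alpha}{\mu\sin\alpha-h(\varphi_c(\alpha))\cos\alpha},
\end{equation}
with a positive denominator. Distinct orbits do not cross, so $\varphi_c(\alpha)$ is strictly increasing in $c$. Since $h$ is decreasing, $T^+$ is nonincreasing, and strictly decreasing where it is finite.

Turning points are simple zeros of $\alpha$, so continuous dependence on initial data shows that $T^+$ is continuous as a map into $(0,\infty]$. It is finite for $c\geq\varphi_*$, since otherwise $\varphi$ would increase and yet tend to $\varphi_*$. For $c>\varphi_*$, \eqref{time} gives $T^+(c)\leq\pi/(2|h(c)|)$, so $T^+(c)\to0$ as $c\to\pi/g$.

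By reflection, $T^-$ is continuous and nondecreasing, strictly increasing where finite, finite for $c\leq\varphi_*$, and tends to $0$ as $c\to0$. Thus $T^+$ and $T^-$ are never both infinite. Their difference is positive near $c=0$, negative near $c=\pi/g$, and has exactly one zero.
\end{proof}

When $N<4g$, each branch has infinitely many turning points, and any two with the same value of $t$ give an immersed solution of the free boundary problem. The next lemma shows that only the first pair can give an embedded one.

\begin{lemma}\label{key}
Write $\gamma_c^\pm$ as $(\varphi^\pm(t),\alpha^\pm(t))$. Suppose that $\varphi^+>\varphi^-$ on $(0,T]$ and that $\alpha^+(T)=\alpha^-(T)=0$. Then $T=T^+(c)=T^-(c)$.
\end{lemma}

\begin{proof}
Put $\delta=\varphi^+-\varphi^-$ and $\beta=\alpha^+-\alpha^-$. Let $\bar K$ be the mean of $K$ between $\varphi^-$ and $\varphi^+$, and let $S$ be the mean of $\sec^2$ between $\alpha^-$ and $\alpha^+$. By \eqref{odet},
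\[
\dot\delta=S\beta,\qquad \dot\beta=-\bar K\delta-\mu S\beta .
\]
So $\dot\beta<0$ at every zero of $\beta$ in $(0,T]$. As $\beta(T)=0$, we get $\beta>0$ on $(0,T)$. The ratio $z=\beta/\delta$ is therefore positive on $(0,T)$, vanishes at $T$, and satisfies
\begin{equation}\label{riccati}
\dot z=-\bar K-S(z^2+\mu z).
\end{equation}

Suppose the conclusion fails. After a reflection if necessary, $T^+(c)<T$. Then the first two turning points of $\gamma_c^+$ occur at times $t_1<t_2\leq T$. On $[t_1,t_2]$ we have $\alpha^-\leq\alpha^+\leq0$, and hence
\begin{equation}\label{S}
S\geq\sec^2\alpha^+ .
\end{equation}
On this interval $\varphi^+$ decreases, and it equals $\varphi_*$ at one time $t_*\in(t_1,t_2)$. We estimate $z$ first on $[t_1,t_*]$ and then on $(t_*,t_2]$.

\smallskip
\emph{Step 1: we show that}
\begin{equation}\label{head}
1+\frac{\mu}{z(t_*)}>\kappa .
\end{equation}
This is clear if $m_1=m_2$, so assume $m_1+m_2\geq3$. By \eqref{riccati} and \eqref{S},
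\[
\frac{d}{dt}\log\Big(1+\frac\mu z\Big)\geq\mu\sec^2\alpha^+\quad\text{on }[t_1,t_*].
\]
Since $\kappa<2<e$, it suffices to prove that $\mu J\geq1$, where $J=\int_{t_1}^{t_*}\sec^2\alpha^+\,dt$.

Let $a=\varphi^+(t_1)-\varphi_*>0$ and $h_1=h(\varphi^+(t_1))<0$. We have two lower bounds for $J$. First,
\[
J=\int\frac{|d\varphi^+|}{|\sin\alpha^+\cos\alpha^+|}\geq2a .
\]
Second, $\dot\alpha^+\geq h_1-\mu\tan\alpha^+$ on $[t_1,t_*]$ and $\alpha^+(t_1)=0$. So $|\dot\varphi^+|\leq|h_1|/\mu$ there, and
\[
J\geq t_*-t_1\geq\frac{\mu a}{|h_1|}.
\]
Put $\theta_*=(\pi-g\varphi_*)/2$ and $\theta=\theta_*-ga/2\in(0,\theta_*)$. Then $\sin^2\theta_*=m_2/(m_1+m_2)$, and the formula for $h$ becomes
\[
|h_1|=(N-2)\sin(\theta_*-\theta)\left(\frac{\sin\theta_*}{\sin\theta}+\frac{\cos\theta_*}{\cos\theta}\right).
\]
If $\theta\geq\theta_*/2$, the last factor is at most $3$, so $|h_1|\leq\frac32g(N-2)a$. The second bound then gives
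\[
\mu J\geq\frac{2\mu^2}{3g(N-2)}>\frac{2(N-2)}{3g}=\frac{m_1+m_2}{3}\geq1 .
\]
If $\theta<\theta_*/2$, then $a>\theta_*/g$, and the first bound gives
\[
\mu J>\frac{2\mu\theta_*}{g}>(m_1+m_2)\sin\theta_*=\sqrt{m_2(m_1+m_2)}>1 .
\]
This proves \eqref{head}.

\smallskip
\emph{Step 2: we compare with the cone.} On $(t_*,t_2]$, set $\zeta=\alpha^+/(\varphi^+-\varphi_*)$. Then $\zeta\geq0$, $\zeta(t_2)=0$, and $\zeta\to+\infty$ as $t\searrow t_*$. By \eqref{odet},
\[
\dot\zeta=-K_0-S_0(\zeta^2+\mu\zeta),
\]
where $K_0$ is the mean of $K$ on $[\varphi^+,\varphi_*]$ and $S_0$ is the mean of $\sec^2$ on $[\alpha^+,0]$. By \eqref{S}, $S_0\leq S$.

We claim that $K_0\leq\kappa\bar K$. By convexity, $K_0\leq\max\{K_*,K(\varphi^+)\}$. If $K(\varphi^+)\leq K_*$, then $K_0\leq K_*=\kappa\min K\leq\kappa\bar K$. If $K(\varphi^+)>K_*$, convexity gives $K\geq K(\varphi^+)$ on $(0,\varphi^+]$, and so $\bar K\geq K(\varphi^+)\geq K_0$. This proves the claim.

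Now let
\[
F=\frac{\mu\zeta}{(\kappa-1)\zeta+\kappa\mu}.
\]
Direct calculation gives
\[
0<\frac{dF}{d\zeta}\leq\frac1\kappa,\qquad \frac{dF}{d\zeta}\,(\zeta^2+\mu\zeta)=F^2+\mu F .
\]
Hence $\dot F\geq-\bar K-S(F^2+\mu F)$. Subtracting \eqref{riccati},
\[
\frac{d}{dt}(F-z)\geq-S(F+z+\mu)(F-z)\quad\text{on }(t_*,t_2].
\]
As $t\searrow t_*$, $F$ tends to $\mu/(\kappa-1)$, or to $+\infty$ if $\kappa=1$. So $F>z$ just after $t_*$, by \eqref{head}. The differential inequality preserves this strict sign up to and including $t_2$. Therefore $z(t_2)<F(t_2)=0$, which contradicts $z\geq0$ on $(0,T]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{proof1}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We first construct the hypersurfaces. Take $c$ as in Lemma \ref{unique}, cut $\gamma_c^+$ and $\gamma_c^-$ at their first turning points, and translate so that both ends lie on $t=0$. The resulting arc otherwise lies in $t<0$, and $\varphi$ is strictly monotone along it. It sweeps out a free boundary minimal hypersurface $\A$ diffeomorphic to $M\times[0,1]$.

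If $\lambda_i$ has a $k$th turning point, cut it there and translate that point to $t=0$. By Lemma \ref{focal}, this arc and a dilate of $V_i$ form a free boundary minimal hypersurface $\Sigma_{i,k}$ diffeomorphic to $E_i$. Lemma \ref{count} shows that the pairs $(i,k)$ which occur are those in the statement. By \eqref{mono}, the area of $\Sigma_{i,k}$ is $c_0\Theta/\mu$, evaluated at the $k$th turning point. The assertions about areas and convergence now follow from Lemma \ref{basic}(1).

For the converse, let $\Sigma$ be a free boundary minimal hypersurface with $M_a$ as a boundary component. Let $\gamma$ be the profile curve with $(t,\varphi,\alpha)=(0,a,0)$ at $s=0$.

\smallskip
\emph{Step 1: $\Sigma$ contains the hypersurface swept out by $\gamma$.} A similar use of unique continuation, for group actions, appears in \cite[Lemma 2.1]{Santos}. Near $M_a$, both $\Sigma$ and the hypersurface swept out by $\gamma$ for small $s\leq0$ are normal graphs over the cone on $M_a$. By the free boundary condition they have the same Cauchy data along $M_a$. Their difference solves a linear second order elliptic equation with smooth coefficients, so it vanishes by unique continuation \cite{Aronszajn}.

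The interior of $\Sigma$ is a closed analytic hypersurface of the open ball. Consequently, it contains every connected analytic immersed hypersurface of the open ball with which it shares an open piece.

In particular $a\neq\varphi_*$. Otherwise $\Sigma$ would contain $\C\cap B^N$, and smoothness at the origin would force $\C$ to be a hyperplane, contrary to $g\geq2$.

\smallskip
\emph{Step 2: for $s\leq 0$, $\gamma$ begins as a translate of some $\lambda_i$ or some $\gamma_c^\pm$.} Follow $\gamma$ backwards. If it reaches a point of the open strip with $\cos\alpha=0$, then from that point on it is a translate of some $\gamma_c^\pm$. Suppose instead that $\cos\alpha>0$ on its maximal interval $(s_-,0]$.

Then $\Theta\to0$ as $s\searrow s_-$. Indeed, otherwise the orbit would stay in a compact set and tend backwards to $(\varphi_*,0)$. This is impossible, because $\Theta$ is increasing and is maximal at that point.

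At $(\varphi_*,\pm\pi/2)$ we have $(\cos\alpha)'=\mu$. So if $\gamma$ crossed $\varphi=\varphi_*$ with $\Theta$ sufficiently small, $\cos\alpha$ would vanish shortly before the crossing. Hence there are no crossings near $s_-$. By Lemma \ref{basic}(2), $\varphi$ is strictly monotone near $s_-$, and it has a limit there.

If this limit were in $(0,\pi/g)$, we would have $\cos\alpha\to0$ and $|\varphi'|\to1$. Then $s_-$ would be finite and $\gamma$ would extend past it, contrary to maximality. So the limit is $0$ or $\pi/g$, and by Lemma \ref{focal} the curve $\gamma$ is a translate of $\lambda_1$ or $\lambda_2$.

\smallskip
\emph{Step 3: conclusion.} In either case, the part of the complete curve lying in $t\leq0$ sweeps out a compact, connected, immersed hypersurface with boundary in $S^{N-1}$. (For $\lambda_i$ we include the focal submanifold.) By Step 1 it lies in $\Sigma$. Its interior is open and closed in the interior of $\Sigma$, so it equals $\Sigma$.

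If $\gamma$ is a translate of $\lambda_i$, then $s=0$ is one of its turning points, and $\Sigma=\Sigma_{i,k}$ for some $k$.

Otherwise, $\Sigma$ is a dilate of the hypersurface swept out by the parts of $\gamma_c^+$ and $\gamma_c^-$ in $t\leq T$, for some $c$ and $T$. The free boundary condition gives $\alpha^\pm(T)=0$. The branches cannot be tangent at a time in $(0,T]$, by uniqueness for \eqref{odet}. They cannot cross transversally, because $\Sigma$ is embedded. So $\varphi^+>\varphi^-$ on $(0,T]$. Lemma \ref{key} gives $T^+(c)=T^-(c)=T$, and Lemma \ref{unique} gives $\Sigma=\A$.
\end{proof}

Corollary \ref{cor} is the case $(g,m_1,m_2)=(2,m-1,n-1)$. Here $M_\varphi=S^{m-1}(\sin\varphi)\times S^{n-1}(\cos\varphi)$, $E_1=B^m\times S^{n-1}$, and $E_2=S^{m-1}\times B^n$.

\begin{remark}
Embeddedness cannot be dropped from Theorem \ref{thm:main}. If $m_1=m_2$ and $N<4g$, the branches $\gamma^\pm_{\varphi_*}$ are mirror images. Cutting both at their $k$th turning points gives an immersed example for each $k\geq2$. We do not classify the immersed examples.
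\end{remark}

\begin{remark}
Families with $g\geq2$ and $N<4g$ exist exactly for $N=4,5,6,7,8,10,12,14$; see the table in \cite{SW}. In these dimensions the known sequences of part (2) show that the compactness theorem of \cite{FL} fails. We have not been able to decide whether it fails in $B^N$ for the remaining $N\geq9$. Theorem \ref{thm:main} shows that in those dimensions each isoparametric family yields at most two hypersurfaces, so a different construction would be needed.
\end{remark}

\section{Proof of Theorem \ref{thm:index}}\label{proof2}

Let $(g,m_1,m_2)=(2,m-1,n-1)$, so that $h=(m-1)\cot\varphi-(n-1)\tan\varphi$. We work along $\lambda_1$, and we assume it has turning points $s_1<s_2<\cdots$, finitely or infinitely many. For $(X,Y)\in\R^m\times\R^n$ write
\[
x=|X|=r\sin\varphi,\qquad y=|Y|=r\cos\varphi,\qquad \vartheta=\varphi+\alpha .
\]
The unit tangent to the curve in the $(x,y)$-plane is $(\sin\vartheta,\cos\vartheta)$, and \eqref{ode} gives
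\[
\vartheta'=(m-1)\frac{\cos\vartheta}{\sin\varphi}-(n-1)\frac{\sin\vartheta}{\cos\varphi}.
\]
While $0<\vartheta<\pi/2$, let $D=y\,d/dy$, and define
\[
\rho=\cot\vartheta\cot\varphi,\qquad \tau=\cot\vartheta\tan\varphi,\qquad
\sigma=D\log\sin\vartheta=(m-1)\rho-(n-1).
\]
At a turning point, $\tau=1$, $\rho=\cot^2\varphi$, and $D=d/ds$. Put $\rho_0=(n-1)/m$. From
\[
D\log\tan\varphi=\frac1\tau-1,\qquad D\log\cot\vartheta=-\sigma\Big(1+\frac1{\rho\tau}\Big)
\]
we obtain
\begin{equation}\label{rt}
D\rho=\rho G,\qquad D\tau=\tau G+2(1-\tau),\qquad
\text{where }\ G=1-\sigma-\frac{m(\rho-\rho_0)}{\rho\tau}.
\end{equation}

\begin{lemma}\label{pinch}
For all $s>0$ we have $0<\vartheta<\pi/2$ and
\begin{equation}\label{bounds}
\frac{n-1}{m}<\rho<\frac{n}{m-1}.
\end{equation}
Moreover, $\epsilon=-\sigma(s_1)$ satisfies $0<\epsilon\leq2/(n-1)$, and $\sigma\leq-\epsilon$ on $(0,s_1]$.
\end{lemma}

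\begin{proof}
By Lemma \ref{focal}, $\cos\vartheta=\rho_0\varphi+O(\varphi^3)$, and $\rho,\tau$ are even analytic functions of $\varphi$ near $0$. So $\rho=\rho_0+b\tau+O(\tau^2)$ for some constant $b$. Letting $\tau\to0$ in \eqref{rt} gives $2b=\rho_0(1+\rho_0)-mb$, that is,
\[
b=\frac{\rho_0(1+\rho_0)}{m+2}>0 .
\]
Hence \eqref{bounds} holds for small $s>0$. It persists, because $G=1+\rho_0>0$ when $\rho=\rho_0$, and $G<0$ when $\rho=n/(m-1)$. Since $\cot\vartheta=\rho\tan\varphi$, the angle $\vartheta$ never leaves $(0,\pi/2)$.

On $(0,s_1)$ we have $\alpha>0$, so $\tau<1$. Initially $G>0$, and at a zero of $G$ in $(0,s_1)$ we would have
\[
DG=\frac{m(\rho-\rho_0)}{\rho\tau}\cdot\frac{2(1-\tau)}{\tau}>0 .
\]
So $G>0$ on this interval, and $\sigma$ increases there. Also $\epsilon>0$, since $\varphi(s_1)>\varphi_*$ means that $\rho(s_1)<\rho_*:=(n-1)/(m-1)$.

To bound $\epsilon$, take $0<b'<b$ with $\rho_0+b'\leq\rho_*$. At a point where $\rho=\rho_0+b'\tau$, \eqref{rt} gives
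\[
D(\rho-b'\tau)=\rho_0\left(1+\rho_0-(m-1)b'\tau-\frac{mb'}{\rho_0+b'\tau}\right)-2b'(1-\tau).
\]
The right side is concave in $\tau$. At $\tau=0$ it equals $(m+2)(b-b')>0$. At $\tau=1$ it equals $-\rho_0\sigma(1+1/\rho)$ evaluated at $\rho=\rho_0+b'$, which is nonnegative. So it is positive for $0\leq\tau<1$.

It follows that the inequality $\rho>\rho_0+b'\tau$, valid for small $s$, holds on $(0,s_1)$. Thus $\rho(s_1)\geq\min\{\rho_0+b,\rho_*\}$. Since $\rho(s_1)<\rho_*$, we conclude that $\rho(s_1)\geq\rho_0+b$. Therefore
\[
(n-1)\epsilon\leq m\rho_0\big(\rho_0-(m-1)b\big)
=\frac{m\rho_0^2\,\big(3-(m-1)\rho_0\big)}{m+2}
\leq\frac{4m}{(m+2)(m-1)^2}\leq2,
\]
where we used $\xi^2(3-\xi)\leq4$ for $\xi=(m-1)\rho_0\geq0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:index}}]
Translate $\lambda_1$ so that $t(s_k)=0$. The index form of $\Sigma_k$ is
\[
Q(u)=\int_{\Sigma_k}\big(|\nabla u|^2-|A|^2u^2\big)-\int_{\partial\Sigma_k}u^2,
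\]
and we write $\J=\Delta+|A|^2$. We separate variables, as in \cite{Devyver,SZ,SSTZ,Tran}. Let $u=rf(s)\Phi$, where $\Phi$ is a product of spherical harmonics of degrees $i$ and $j$ on $S^{m-1}$ and $S^{n-1}$. Put
\[
\omega=e^{\mu t}v,\qquad q=r^2|A|^2+\mu-\cos^2\alpha,\qquad
P_{ij}=\frac{i(i+m-2)}{\sin^2\varphi}+\frac{j(j+n-2)}{\cos^2\varphi}.
\]
Using \eqref{mono}, we find $\J u=r^{-1}(L_{ij}f)\Phi$, where
\[
L_{ij}f=\omega^{-1}(\omega f')'+(q-P_{ij})f .
\]
On the boundary, $\partial_r u-u=f'\Phi$. So $Q(u)$ is a positive multiple of
\[
Q_{ij}(f)=\int_0^{s_k}\big(f'^2+(P_{ij}-q)f^2\big)\,\omega\,ds,
\]
whose natural boundary condition is $f'(s_k)=0$.

For a positive function $f_0$ on an interval $I$, Picone's identity expresses the part of this integral over $I$ as
\begin{equation}\label{picone}
\int_I\left(f_0^2\Big(\big(f/f_0\big)'\Big)^2-\frac{L_{ij}f_0}{f_0}f^2\right)\omega\,ds
+\left[\omega f^2\frac{f_0'}{f_0}\right]_{\partial I}.
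\end{equation}
In each use below, the boundary term at $s=0$ vanishes, since $\omega=O(s^{m-1})$ and $f=O(s)$ when $i\geq1$.

The unit normal is $(-\cos\vartheta\,X/x,\ \sin\vartheta\,Y/y)$. The Jacobi fields generated by dilations, translations and rotations therefore give the following solutions, each regular at $s=0$:
\[
L_{00}(\sin\alpha)=0,\quad L_{10}\Big(\frac{\cos\vartheta}{r}\Big)=0,\quad
L_{01}\Big(\frac{\sin\vartheta}{r}\Big)=0,\quad L_{11}(\cos\alpha)=0 .
\]

\smallskip
\emph{The mode $(0,0)$.} The zeros of $\sin\alpha$ in $[0,s_k]$ are $s_1,\dots,s_k$. So zero is the $k$th eigenvalue for the Dirichlet condition at $s_k$. Dirichlet and Neumann eigenvalues interlace strictly, so $Q_{00}$ has index $k$ and no kernel.

\smallskip
\emph{The modes $(1,0)$ and $(0,1)$.} The solutions above are positive for $s>0$, by Lemma \ref{pinch}. Their logarithmic derivatives at $s_k$ are $-m+(n-1)/\rho$ and $\sigma-1$ respectively, and both are negative by \eqref{bounds}. By \eqref{picone}, each form is negative on its solution and nonnegative on functions vanishing at $s_k$. So each has index one. Neither has a kernel, since the regular solution is unique up to a factor and violates the boundary condition. These modes contribute $m+n$ to the index.

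\smallskip
\emph{The modes with $i,j\geq1$.} The solution $\cos\alpha$ is positive for $s>0$, and its derivative vanishes at every turning point. So $Q_{11}\geq0$, with kernel spanned by $\cos\alpha$. This contributes $mn$ to the nullity, all from rotations. The other modes with $i,j\geq1$ are positive, because $P_{ij}>P_{11}$.

\smallskip
\emph{The modes $(i,0)$ with $i\geq2$.} By Lemma \ref{basic}(2), $\varphi\leq\varphi(s_1)$ on the whole curve. Applying \eqref{bounds} at $s_1$ gives $\cot^2\varphi>(n-1)/m$ everywhere. Hence
\[
P_{i0}-P_{11}\geq\frac{m+1}{\sin^2\varphi}-\frac{n-1}{\cos^2\varphi}>0,
\]
and these modes are positive.

\smallskip
\emph{The modes $(0,j)$ with $j\geq2$.} It suffices to treat $j=2$, and we split the integral at $s_1$. If $k\geq2$, then $\varphi\geq\varphi(s_2)$ on $[s_1,s_k]$. Applying \eqref{bounds} at $s_2$ gives $\cot^2\varphi<n/(m-1)$ there, so
\[
P_{02}-P_{11}=\frac{n+1}{\cos^2\varphi}-\frac{m-1}{\sin^2\varphi}>0 .
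\]
By \eqref{picone} with $f_0=\cos\alpha$, the integral over $[s_1,s_k]$ is positive unless $f$ vanishes there.

On $[0,s_1]$, take $u_0=y^{1+\epsilon}\sin\vartheta$, with $\epsilon$ as in Lemma \ref{pinch}. The equation for the translation fields and the harmonicity of the coordinate functions give
\[
\J\sin\vartheta=\frac{n-1}{y^2}\sin\vartheta,\qquad \Delta y=\frac{n-1}{y}.
\]
Also $|\nabla y|=\cos\vartheta$. By Lemma \ref{pinch}, on $(0,s_1]$,
\[
\frac{y^2\J u_0}{u_0}=2(n-1)+(n-1)\epsilon+(1+\epsilon)(\epsilon+2\sigma)\cos^2\vartheta<2n .
\]
Thus $f_0=u_0/r$ is positive and satisfies $L_{02}f_0<0$. At $s_1$ we have $f_0'/f_0=\epsilon+\sigma=0$. By \eqref{picone}, the integral over $[0,s_1]$ is also positive unless $f$ vanishes there. So these modes are positive.

\smallskip
Adding the contributions gives index $k+m+n$ and nullity $mn$.
\end{proof}

\end{document}
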